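\documentclass[10pt,leqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb H}
\newcommand{\sH}{\mathscr H}
\newcommand{\cT}{\mathcal T}
\newcommand{\pf}{\mathbf p}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fri}{\mathfrak i}
\newcommand{\Gal}{\operatorname{Gal}}

\begin{document}
\title[Factorizations via the Galois closure]{Factoring morphisms of Berkovich curves via the Galois closure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Berkovich curves, Herbrand function, ramification groups, factorization of morphisms}

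\begin{abstract}
We give short proofs of Bojkovi\'c's theorems on canonical towers of valued fields and on canonical local and global factorizations of finite morphisms of Berkovich curves. The tower is read off from one product formula for the Herbrand function. The global factors are quotients of the Galois closure by subgroups that can be computed at a single point, so no curves are glued and no induction on the degree is needed. The refined Riemann--Hurwitz formulas follow by subtraction.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A wildly ramified morphism of analytic curves can be cut into pieces according to the break-points of its Herbrand functions. This was proved by V.~Bojkovi\'c in \cite{Boj}, and our purpose is to give a simpler proof.

Let $k$ be an algebraically closed field of characteristic $0$, complete for a nontrivial non-archimedean valuation of residue characteristic $p>0$, and let $f:Y\to X$ be a finite morphism of quasi-smooth $k$-analytic curves. Away from a skeleton $(\Gamma_Y,\Gamma_X)$, the morphism is a family of finite morphisms of open discs. In \cite{Tem}, M.~Temkin attached to each non-rational point $y\in Y$ a function $\pf_{f,y}:[0,1]\to[0,1]$, the profile, which records how $f$ changes radii in a general disc attached to $y$. He proved that it varies piecewise monomially with $y$ and that it is the Herbrand function of $\sH(y)/\sH(f(y))$.

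Building on this, \cite{Boj} establishes a factorization theorem at three levels. An extension of valued fields has a unique tower with one step for each break-point of its Herbrand function, followed by a step with trivial Herbrand function. The germ of $f$ at $y$ factors accordingly. Finally, if the largest slopes of $f$ are the same on all the discs outside the skeleton, the corresponding factors exist over the whole of $Y$. This global statement is the delicate one. It is proved in \cite{Boj} by gluing local factorizations three times: to split off the residually separable part, to treat discs by induction on the degree, and to treat general curves. We know of no other proof. Earlier, F.~Baldassarri and Bojkovi\'c had studied the splitting into residually inseparable and separable parts for affinoids with good reduction \cite{BB}.

Section 2 deals with fields. The tower comes from the same subgroups $HG_r$ as in \cite{Boj}, but we deduce existence and uniqueness together from formula \eqref{eq:product}. The coset argument behind that formula is the classical one from the proof of Herbrand's theorem \cite[IV, \S3]{Ser}. For local fields, its non-Galois form belongs to the ramification theory of Krasner, Deligne \cite{Del} and Helou \cite{Hel}, and the tower itself appears in the work of Wintenberger \cite{Win} and of Greve and Pauli \cite{GP}.

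Section 3 recalls the results of Berkovich and Temkin that we need, all of which are also used in \cite{Boj}. No result of \cite{Boj} is assumed.

The new argument is in Section 4. Let $W\to X$ be the Galois closure of $f$, a standard tool in \cite{Tem}, with group $G$ and with $Y=W/H$. To factor $f$ is to find a subgroup between $H$ and $G$. Given a common slope $q$, each point of $W$ singles out $q$ cosets of $H$, namely the $q$ sheets of $Y$ nearest to its own. This choice is locally constant along paths. Since $W$ is connected it is constant, and a constant choice is necessarily a subgroup. The argument treats discs, skeleta and the residually separable part at the same time.

In Section 5 we recover the harmonicity formulas of \cite{Boj}.

\section{Towers of valued fields}

\subsection{Radii and truncations}

Let $\Lambda$ be the set of functions on $[0,1]$ of the form
$$
\phi(r)=\prod_{j\ge1}\max(r,\delta_j),\qquad 0=\delta_1\le\delta_2\le\cdots,\quad \delta_j=1\text{ for large }j .
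$$
On $(\delta_q,\delta_{q+1})$ such a function is a monomial of degree $q$. It is therefore an increasing bijection of $[0,1]$, and it determines the numbers $\delta_j$, which we call its \emph{radii}. The radii in $(0,1)$ are the \emph{break-points}. An integer $q\geq 1$ is a \emph{local degree} of $\phi$ if $\delta_q<\delta_{q+1}$, and the largest one is the \emph{degree}. For a local degree $q$ we define the \emph{truncation}
$$
\phi^{[q]}(r)=\prod_{j\le q}\max(r,\delta_j).
$$
Its local degrees are those of $\phi$ that do not exceed $q$.

\begin{defn}
A function is \emph{simple} if it has the form $r\max(r,c)^{e-1}$ with $0<c<1$ and $e\ge2$. A factorization $\phi=\psi_m\circ\dots\circ\psi_1$ into simple functions with break-points $c_i$ is \emph{canonical} if $\psi_i(c_i)<c_{i+1}$ for $i<m$.
\end{defn}

Suppose that $\phi$ has degree $q$ and that $\delta_q<b<1$. Then $\max(\phi(r),b^q)=\max(r,b)^q$. Hence the simple function $\psi$ of degree $e$ with break-point $b^q$ satisfies
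\begin{equation}\label{eq:step}
\psi(\phi(r))=\phi(r)\max(r,b)^{qe-q}.
\end{equation}

\begin{lemma}\label{lem:functions}
Let $\phi\in\Lambda$ have local degrees $1=q_0<q_1<\dots<q_m$, each dividing the next. Then $\phi$ has exactly one canonical factorization. It has $m$ factors, and $\psi_i\circ\dots\circ\psi_1=\phi^{[q_i]}$ for all $i$.
\end{lemma}

\begin{proof}
Take any simple functions $\psi_1,\dots,\psi_l$. Write the degree of $\psi_i$ as $d_i/d_{i-1}$, with $d_0=1$, and its break-point as $c_i=b_i^{d_{i-1}}$. The conditions $\psi_i(c_i)<c_{i+1}$ become $b_1<\dots<b_l$. When they hold, \eqref{eq:step} gives
$$
\psi_i\circ\dots\circ\psi_1(r)=r\prod_{j=1}^{i}\max(r,b_j)^{d_j-d_{j-1}}.
$$
So the $\psi_i$ form a canonical factorization of $\phi$ exactly when the $b_i$ are its break-points and the $d_i$ are its local degrees, in increasing order.
\end{proof}

\subsection{The canonical tower}

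Let $K$ be a henselian real-valued field and $L/K$ a finite separable extension. Fix a finite Galois extension $M/K$ containing $L$, and put $G=\Gal(M/K)$ and $H=\Gal(M/L)$. The inertia function $i(\sigma)=\sup_{t\in M^\circ}|\sigma t-t|$ is invariant under inversion and conjugation, and $i(\sigma\tau)\le\max(i(\sigma),i(\tau))$. Thus $G_r=\{\sigma\mid i(\sigma)\le r\}$ is a normal subgroup. For $K\subset F\subset F'\subset M$, the Herbrand functions are
$$
\HH_{M/F}(r)=\prod_{\sigma\in\Gal(M/F)}\max(r,i(\sigma)),\qquad \HH_{F'/F}=\HH_{M/F}\circ\HH_{M/F'}^{-1}.
$$
They are transitive in towers by construction. For the Herbrand fields of \cite{Boj} these are the functions used there. As $M$ is fixed, we need no further hypothesis on $K$.

\begin{lemma}\label{lem:fields}
The function $\HH_{L/K}$ lies in $\Lambda$, and its local degrees are the indices $[HG_r:H]$ for $0\le r<1$. For such an index $q=[HG_r:H]$, the field $L^{[q]}:=M^{HG_r}$ is the only intermediate field $F$ of $L/K$ with $[L:F]=q$ and $\HH_{L/F}=\HH_{L/K}^{[q]}$.
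\end{lemma}

\begin{proof}
In a coset $C=H\sigma$ choose $\sigma$ with $i(\sigma)$ minimal, and put $\delta(C)=\HH_{M/L}(i(\sigma))$. For $h\in H$ we have $i(\sigma)\le i(h\sigma)$, hence also $i(h)\le i(h\sigma)$, and so $i(h\sigma)=\max(i(h),i(\sigma))$. Therefore
$$
\prod_{\tau\in C}\max(r,i(\tau))=\HH_{M/L}\big(\max(r,i(\sigma))\big)=\max\big(\HH_{M/L}(r),\delta(C)\big).
$$
Multiplying over the cosets contained in a subgroup $B\supset H$, we get
\begin{equation}\label{eq:product}
\HH_{L/M^B}(s)=\prod_{C\subset B}\max(s,\delta(C)).
\end{equation}
Taking $B=G$ shows that the $\delta(C)$ are the radii of $\HH_{L/K}$. For a local degree $q$, it follows that $M^B$ has the two stated properties exactly when $B$ is the union of the $q$ cosets with the smallest $\delta(C)$. It remains to note that the union of the cosets with $\delta(C)\le\HH_{M/L}(r)$ is the subgroup $HG_r$.
\end{proof}

An extension is \emph{simply ramified} if its Herbrand function is simple, of degree equal to the degree of the extension.

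\begin{thm}[{\cite[Theorem 2.11]{Boj}}]\label{thm:tower}
There is a unique tower $L=L_1\supset\dots\supset L_{m+1}\supset K$ such that:
\begin{enumerate}
\item each $L_i/L_{i+1}$ is simply ramified;
\item $\HH_{L_{m+1}/K}$ is the identity;
\item the functions $\HH_{L_i/L_{i+1}}$ form the canonical factorization of $\HH_{L/K}$.
\end{enumerate}
It is given by $L_{i+1}=L^{[q_i]}$, where $q_0<\dots<q_m$ are the local degrees of $\HH_{L/K}$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:fields}, $q_0=1$, each $q_i$ divides the next, and the fields $L^{[q_i]}$ are nested. By Lemma \ref{lem:functions}, conditions (1) and (3) say that $[L:L_{i+1}]=q_i$ and $\HH_{L/L_{i+1}}=\HH_{L/K}^{[q_i]}$ for all $i$. By Lemma \ref{lem:fields} this means that $L_{i+1}=L^{[q_i]}$. Condition (2) follows from (3) by transitivity.
\end{proof}

\section{Profiles of morphisms of curves}

From now on $k$ is as in the introduction, and curves are quasi-smooth $k$-analytic curves. We take them to be connected; otherwise one argues on each component of the source.

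\subsection{Morphisms of open discs}

\subsubsection{}
Let $f$ be a finite morphism of open unit discs, given by a series $F(T)$, and let $a$ be a rational point. The \emph{profile of $f$ at $a$} sends $r$ to the radius of the image of $D(a,r)$. Profiles are compatible with composition. By Taylor's formula and Weierstrass preparation,
\begin{equation}\label{eq:disc}
\pf_{f,a}(r)=\max_{j\ge1}\Big|\frac{F^{(j)}(a)}{j!}\Big|\,r^j=\prod_{f(a')=f(a)}\max(r,|a'-a|).
\end{equation}
Here and below, fibres are counted with multiplicities. Thus the radii $\delta_j(a)$ of $\pf_{f,a}$ are the distances from $a$ to the points of its fibre. An open disc $E=D(a,s^-)$ is a connected component of $f^{-1}(f(E))$, and the finite morphism $E\to f(E)$ has degree $q$ exactly when $\delta_q(a)<s\le\delta_{q+1}(a)$.

\subsubsection{}\label{sec:radial}
The morphism is \emph{radial} if $\pf_{f,a}$ is independent of $a$. It is \emph{weakly $n$-radial} if $\pf_{f,a}$ has at least $n$ local degrees and the $n$ largest are independent of $a$. If $q$ is one of these, then $F^{(q)}$ has no zero, so its absolute value is constant. By \eqref{eq:disc}, the corresponding $n$ monomials, and the break-points between them, are independent of $a$. The definition in \cite{Boj} also asks the profiles to agree on their last $n-1$ pieces, and we see that this is automatic.

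\subsection{Morphisms of curves}

\subsubsection{}
A \emph{triangulation} of a curve is a locally finite set $\cT$ of points of type 2 or 3 whose complement is a disjoint union of open unit discs and open annuli, punctured discs being allowed as annuli. The associated \emph{skeleton} is the union of $\cT$ and the skeleta of these annuli. It can be empty only for the open unit disc. A skeleton of a finite morphism $f:Y\to X$ is a pair $\Gamma=(\Gamma_Y,\Gamma_X)$ of skeleta with $\Gamma_Y=f^{-1}(\Gamma_X)$. On each component $D$ of $Y\setminus\Gamma_Y$, $f$ restricts to a finite morphism of open unit discs. This defines $\pf_{f,a}$ and $\delta_j(a)$ for every $a\in Y(k)$.

For a non-rational point $y\in Y$ with image $x$, put $\pf_{f,y}=\HH_{\sH(y)/\sH(x)}$, which does not depend on the auxiliary Galois extension \cite[\S4]{Tem}, and let $\delta_j(y)$ be its radii. The multiplicity $\deg(f,y)=[\sH(y):\sH(x)]$ is the product of the residual separable degree $\fs_{f,y}$ and the residual inseparable degree $\fri_{f,y}$. At points of type 3 and 4 these are defined after extending scalars. We use the following facts.

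\begin{enumerate}
\item[(B)] Finite \'etale coverings of the germ $(X,x)$ are equivalent to finite \'etale $\sH(x)$-algebras \cite[Theorem 3.4.1]{Ber}.
\item[(T1)] If $y$ is of type 2, then on all but finitely many open discs attached to $y$ the morphism $f$ is radial with profile $\pf_{f,y}$ \cite[Theorems 3.3.11 and 4.5.2]{Tem}.
\item[(T2)] Along an interval of points of type 2 and 3, with radius parameter $\rho$, each $\delta_j(y)$ is continuous and piecewise of the form $\gamma\rho^\mu$ with $\gamma\in|k|$ and $\mu\in\mathbb Q$ \cite[Theorems 3.4.8 and 4.5.2]{Tem}.
\item[(T3)] The degree of $\pf_{f,y}$ is $\fri_{f,y}$; see \cite[\S1.2 and Theorem 4.1]{BP}.
\end{enumerate}
The curves in \cite{Tem} are compact and strictly analytic. This is no restriction: the statements are local, and at a boundary point of type 3, (B) extends $f$ to slightly larger annuli.

\begin{lemma}\label{lem:points}
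Let $\Gamma$ be a skeleton of $f$ and let $y\in Y$.
\begin{enumerate}
\item If $y$ is of type 2, it is the boundary point of a disc $D(a,\rho^-)$ in a component of $Y\setminus\Gamma_Y$ such that $\delta_j(y)=\min(1,\delta_j(a)/\rho)$ for all $j$. Here $\rho=1$ exactly when $y\in\Gamma_Y$.
\item If $y$ is of type 3, the set of local degrees of $\pf_{f,y'}$ is constant for $y'$ near $y$ on any interval containing $y$.
\end{enumerate}
In particular, if $y\in\Gamma_Y$, then $\pf_{f,y}$ has the same local degrees as $\pf_{f,a}$ for some $a\in Y(k)$.
\end{lemma}

\begin{proof}
Part (1) follows from (T1) and \eqref{eq:disc}. Two monomials as in (T2) that agree at some $\rho\notin|k|$ agree everywhere. So near a point of type 3 each $\delta_j$ is a single monomial, and each inequality $\delta_q<\delta_{q+1}$ either holds throughout or fails throughout. This is (2). For the last assertion, note that a point of type 3 of $\Gamma_Y$ lies on an edge of $\Gamma_Y$.
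\end{proof}

\begin{defn}
The morphism $f$ is \emph{uniformly weakly $n$-radial} (resp.\ \emph{uniformly radial}) with respect to $\Gamma$ if $\fs_{f,y}$ is constant on $\Gamma_Y$ and the restrictions of $f$ to the components of $Y\setminus\Gamma_Y$ are weakly $n$-radial with the same $n$ largest local degrees (resp.\ radial with the same local degrees). It is \emph{uniformly residually separable} if these restrictions have degree $1$ and $f$ is residually separable of constant multiplicity along $\Gamma_Y$.
\end{defn}

\section{The factorization theorems}

\subsection{Factorization at a point}

\begin{thm}[{\cite[Theorem 4.2]{Boj}}]\label{thm:local}
Let $f:Y\to X$ be a finite morphism of curves and $y\in Y$ a non-rational point. Up to a unique isomorphism, the germ of $f$ at $y$ has exactly one factorization $f_{m+1}\circ\dots\circ f_1$ such that, at the successive images of $y$, the morphism $f_{m+1}$ is residually separable, while $f_1,\dots,f_m$ are residually purely inseparable and their profiles form the canonical factorization of $\pf_{f,y}$. The degree of $f_{m+1}$ is $\fs_{f,y}$.
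\end{thm}

\begin{proof}
Since $k$ has characteristic $0$, $f$ is \'etale near $y$. By (B), factorizations of the germ correspond to towers in $\sH(y)/\sH(f(y))$. By (T3), a step is residually purely inseparable with simple profile exactly when it is simply ramified, and it is residually separable exactly when its profile is the identity. Now apply Theorem \ref{thm:tower}. The last step has degree $\deg(f,y)/\fri_{f,y}=\fs_{f,y}$.
\end{proof}

We call this the \emph{canonical factorization of $f$ at $y$}.

\subsection{Factorization over the whole curve}

\begin{thm}[{\cite[Theorem 4.9]{Boj}}]\label{thm:global}
Let $f:Y\to X$ be uniformly weakly $n$-radial with respect to $\Gamma$, with $n\ge2$, and let $d$ be its degree on the components of $Y\setminus\Gamma_Y$. There is a factorization into finite morphisms of curves
$$
Y\xrightarrow{\ g\ }Z\xrightarrow{\ h\ }Z'\xrightarrow{\ h'\ }X,\qquad \deg(h\circ g)=d,
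$$
such that the images of $\Gamma_Y$ are skeleta and, with respect to them:
\begin{enumerate}
\item $h'$ is uniformly residually separable, of multiplicity $\fs_{f,y}$ at $h(g(y))$ for $y\in\Gamma_Y$;
\item $g$ is uniformly weakly $(n-1)$-radial, and $h$ is uniformly radial with simple profiles;
\item at every $y\in\Gamma_Y$, $h$ and $h'$ induce the last two factors of the canonical factorization of $f$. If $\Gamma_Y$ is empty, this holds at the Shilov point of every closed disc of radius close enough to $1$.
\end{enumerate}
The factorization is unique up to a unique isomorphism. For $n=1$ and $\Gamma_Y\ne\emptyset$, the same holds with $h$ and assertion \textup{(2)} omitted.
\end{thm}

\begin{rmk}
In \cite{Boj}, $h'$ is said to have degree $\fs_{f,y}$. When $f$ is injective on $\Gamma_Y$, this is our condition $\deg(h\circ g)=d$. In general it must be understood as the multiplicity, as in (1). For example, let $p$ be odd and let $f$ be the quotient of a Tate curve $\mathbb G_m/t^{\mathbb Z}$ by the cyclic group of order $4p$ generated by $\zeta_{4p}t^{1/2}$. Then $\fs_{f,y}=2$ on the skeleton, but the only intermediate double covering of $X$ is a local isomorphism.
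\end{rmk}

\subsubsection{}\label{sec:galois}
Let $W\to X$ be a connected, possibly ramified, Galois covering that dominates $Y$, for instance the Galois closure. The latter is the normalization of an irreducible component of a fibre power of $f$, see \cite[\S3.1]{Tem}. Let $G$ be the Galois group and $\pi:W\to Y=W/H$ the projection. The intermediate curves of $f$ are the quotients $W/B$ with $H\subset B\subset G$. For $w\in W$, the fibre of $Y\to W/B$ through $\pi(w)$ consists of the points $\pi(\sigma w)$, one for each coset $H\sigma\subset B$.

Let $w$ be of type 2 or 3 and put $y=\pi(w)$. The stabilizer $G_w$ is the Galois group of $\sH(w)/\sH(f(y))$. Extend its inertia function $i_w$ to $G$ by the value $1$, and put $G_{w,r}=\{\sigma\mid i_w(\sigma)\le r\}$ for $0\le r<1$. The set $HG_{w,r}$ need not be a group. However, with $H_w=H\cap G_w$, we have
\begin{equation}\label{eq:stab}
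HG_{w,r}\cap G_w=H_wG_{w,r},\qquad |HG_{w,r}|/|H|=[H_wG_{w,r}:H_w].
\end{equation}
By Lemma \ref{lem:fields}, the numbers $|HG_{w,r}|/|H|$ are the local degrees of $\pf_{f,y}$.

\begin{lemma}\label{lem:continuity}
If $r$ is not a value of $i_w$, then $G_{w',r}=G_{w,r}$ for $w'$ near $w$ on any interval containing $w$.
\end{lemma}

\begin{proof}
Let $\sigma\in G$ have order $N$. The first $N$ radii of the profile of $W\to W/\langle\sigma\rangle$ at $w'$ are the numbers $i_{w'}(\tau)$ for $\tau\in\langle\sigma\rangle$, and the largest of them is $i_{w'}(\sigma)$. By (T2), $i_{w'}(\sigma)$ is continuous in $w'$.
\end{proof}

\subsubsection{}
The next proposition produces all the factors.

\begin{prop}\label{prop:key}
Let $\Gamma$ be a skeleton of a finite morphism $f:Y\to X$, and suppose that $q$ is a local degree of $\pf_{f,a}$ for every $a\in Y(k)$. Then there is a subgroup $B\supset H$ such that $g_q:Y\to W/B$ has degree $q$ and the following properties.
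\begin{enumerate}
\item The fibre of $g_q$ through $a\in Y(k)$ consists of the $q$ points of $f^{-1}(f(a))$ nearest to $a$ in its component of $Y\setminus\Gamma_Y$.
\item Let $y$ be a point of type 2 or 3 such that $q$ is a local degree of $\pf_{f,y}$. Then $\sH(g_q(y))=\sH(y)^{[q]}$, and no other factor $Y\to W/B'$ of degree $q$ induces this subfield.
\end{enumerate}
If $q<q'$ both satisfy the hypothesis, then $g_{q'}$ factors through $g_q$.
\end{prop}

\begin{proof}
By a \emph{$q$-disc} we mean an open disc in $Y\setminus\Gamma_Y$ on which $f$ has degree $q$. Let $w\in W$ and $y=\pi(w)$. We define a set $B_w\subset G$ with $q|H|$ elements by either of two rules.
\begin{enumerate}
\item[(a)] If $y$ is of type 2 or 3 and $q$ is a local degree of $\pf_{f,y}$, then $B_w$ is the member of the increasing family $(HG_{w,r})_{r<1}$ that has $q|H|$ elements.
\item[(b)] If $y$ lies in a $q$-disc $E$, then $B_w=\{\sigma\in G\mid\pi(\sigma w)\in E\}$.
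\end{enumerate}
Two $q$-discs containing $y$ are nested, and $\pi(\sigma w)=y$ for $\sigma\in HG_{w,r}$. So any two of these prescriptions give nested sets of the same size, and they agree.

\emph{One of the rules applies whenever $y$ is of type 1, 2 or 3.} A rational point $a$ lies in the $q$-disc $E_a=D(a,\delta_{q+1}(a)^-)$. If $y$ is of type 2, take $a$ and $\rho$ as in Lemma \ref{lem:points}(1). Either $\delta_q(a)<\rho$ and (a) applies, or $\rho\le\delta_q(a)$ and $y\in E_a$. If $y$ is of type 3 and (a) does not apply, then $y\notin\Gamma_Y$ by Lemma \ref{lem:points}. By the same lemma, (a) does not apply at a nearby point of type 2 of slightly larger radius. That point lies in a $q$-disc, which then contains $y$.

\emph{The set $B_w$ does not depend on $w$.} Where (a) applies, we may choose $r$ outside the values of $i_w$, and Lemma \ref{lem:continuity} shows that $B_w$ is locally constant along intervals. Rule (b) is locally constant on the open set $\pi^{-1}(E)$, because $E$ is open and closed in $f^{-1}(f(E))$. Any two points of type 2 or 3 of $W$ are joined by an interval of such points, and these points are dense. Hence all the $B_w$ are equal to one set $B$.

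\emph{The set $B$ is a subgroup.} Take $w$ above $a\in Y(k)$, and let $\sigma\in B$. Both $\pi(w)$ and $\pi(\sigma w)$ lie in $E_a$, so (b) gives
$$
B=B_{\sigma w}=B_w\sigma^{-1}=B\sigma^{-1}.
$$
Thus $B$ is a subgroup, and it contains $H$ with index $q$.

Property (1) and the last assertion now follow from (b). In (2) we have $B=HG_{w,r}$ by (a), and $\sH(g_q(y))$ is the fixed field of $B\cap G_w$. This is $\sH(y)^{[q]}$ by \eqref{eq:stab}. A subgroup $B'\supset H$ inducing the same subfield contains $G_{w,r}$, hence contains $B$, and it equals $B$ if $[B':H]=q$.
\end{proof}

\begin{lemma}\label{lem:skeleton}
The pair $(\Gamma_Y,g_q(\Gamma_Y))$ is a skeleton of $g_q$, and $\pf_{g_q,a}=\pf_{f,a}^{[q]}$ for all $a\in Y(k)$.
\end{lemma}

\begin{proof}
Write $g=g_q$. Let $\cT$ be a triangulation defining $\Gamma_Y$, and $V$ a component of $Y\setminus\cT$ with coordinate $T$. By Lemma \ref{lem:points} and Proposition \ref{prop:key}(2), every point of $\Gamma_Y$ has multiplicity $q$ for $g$, so it is alone in its fibre. Hence $g(V)$ is a component of the complement of $g(\cT)$, and its preimage is $V$ by Proposition \ref{prop:key}(1).

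Let $N$ be the norm of $T$ along $V\to g(V)$, so that $N(g(a))=\prod_{g(a')=g(a)}T(a')$. If $V$ is an annulus, then $|T(a')|=|T(a)|$, since $a$ and $a'$ lie in the same open disc. If $V$ is a disc, the same equality holds for $|T(a)|$ close to $1$, since $f(a')=f(a)$ and $|f|$ is a power of $|T|$ near the boundary. Thus $|N\circ g|=|T|^q$ on the annulus, or near the boundary of the disc. So $N\circ g$ is finite of degree $q$ onto an annulus or onto the open unit disc. As $g$ also has degree $q$, $N$ is an isomorphism.

Therefore $g(\cT)$ is a triangulation with skeleton $g(\Gamma_Y)$. The formula for the profile follows from \eqref{eq:disc} and Proposition \ref{prop:key}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Let $q<d$ be the two largest local degrees of the profiles $\pf_{f,a}$. Define $g$, $h$ and $h'$ by
$$
g=g_q,\qquad h\circ g=g_d,\qquad h'\circ g_d=f.
$$
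The images of $\Gamma_Y$ are skeleta by Lemma \ref{lem:skeleton}.

Let $D$ be a component of $Y\setminus\Gamma_Y$. By \ref{sec:radial}, the last break-point $b$ of $\pf_{f,a}$ is the same for all $a\in D(k)$. Lemma \ref{lem:skeleton} gives
$$
\pf_{g,a}=\pf_{f,a}^{[q]},\qquad \pf_{h\circ g,a}(r)=\pf_{f,a}(r)=\pf_{g,a}(r)\max(r,b)^{d-q}.
$$
So the local degrees of $\pf_{g,a}$ are those of $\pf_{f,a}$ other than $d$, and $h'$ has degree $1$ on $h(g(D))$. By \eqref{eq:step}, $\pf_{h,g(a)}$ is the simple function of degree $d/q$ with break-point $b^q$. This proves everything that (1) and (2) assert about discs.

Let $y\in\Gamma_Y$ or, if $\Gamma_Y$ is empty, let $y$ be the Shilov point of a disc of radius greater than $b$. By Lemma \ref{lem:points}, $q$ and $d$ are the two largest local degrees of $\pf_{f,y}$. By Proposition \ref{prop:key}(2), $g$ and $h\circ g$ induce the subfields $\sH(y)^{[q]}$ and $\sH(y)^{[d]}$, which are $L_m$ and $L_{m+1}$ in Theorem \ref{thm:tower}. This proves (3). By Theorem \ref{thm:local}, $g$ and $h$ are then residually purely inseparable along the skeleta, and $h'$ is residually separable of multiplicity $\fs_{f,y}$. This completes (1) and (2).

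In any factorization satisfying (3), the multiplicities of $g$ at $y$ and of $h$ at $g(y)$ are $q$ and $d/q$. If $\deg(h\circ g)=d$, these are also their degrees, and Proposition \ref{prop:key}(2) identifies $g$ with $g_q$ and $h\circ g$ with $g_d$. The identifications are unique because $g_q$ and $g_d$ are faithfully flat. For $n=1$, apply the same argument to $g_d$ alone.
\end{proof}

\begin{cor}[{\cite[Corollary 4.13]{Boj}}]
Let $f$ be uniformly radial with respect to $\Gamma$, with local degrees $1=q_0<\dots<q_m$. Up to a unique isomorphism, $f$ has exactly one factorization $f_{m+1}\circ\dots\circ f_1$ with $\deg(f_m\circ\dots\circ f_1)=q_m$ that induces the canonical factorization at every point $y$ as in Theorem \ref{thm:global}\textup{(3)}.
\end{cor}

\begin{proof}
Put $f_i\circ\dots\circ f_1=g_{q_i}$ for $i\le m$, and argue as in the last two paragraphs of the previous proof.
\end{proof}

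\section{Harmonicity formulas}

Let $f:Y\to X$ be a finite morphism of curves, $y$ an interior point of type 2, and $x=f(y)$. Write $\chi(y)$ for $2$ minus twice the genus of the residue curve at $y$. Parametrize each branch $t$ at $y$ by the radius $\rho<1$, with $\rho\to1$ at $y$. Close to $y$, let $d_t$ be the multiplicity of $f$ along $t$, and let $\partial_t\delta_j$, for $j\ge2$, be the exponent of $\rho$ in the monomial $\delta_j$.

The different is the coefficient $\prod_{j\ge2}\delta_j$ of the linear piece of the profile \cite[Corollary 4.4.8]{Tem}. So the local Riemann--Hurwitz formula \cite[Theorem 4.5.4]{CTT} reads
\begin{equation}\label{eq:RH}
\deg(f,y)\,\chi(x)-\chi(y)=\sum_t\ \sum_{1<j\le d_t}(\partial_t\delta_j+1),
\end{equation}
where almost all branches contribute $0$.

\begin{thm}[{\cite[Theorem 5.5]{Boj}}]
Let $1=q_0<\dots<q_m$ be the local degrees of $\pf_{f,y}$. Then
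\begin{align*}
(q_i-q_{i-1})\,\chi(y)&=\sum_t\ \sum_{q_{i-1}<j\le q_i}(\partial_t\delta_j+1)\qquad(1\le i\le m),\\
\deg(f,y)\,\chi(x)-q_m\,\chi(y)&=\sum_t\ \sum_{q_m<j\le d_t}(\partial_t\delta_j+1).
\end{align*}
\end{thm}

\begin{proof}
Use the notation of \ref{sec:galois}, with $w$ above $y$. After shrinking the curves we may assume that $G=G_w$. Choose $r$ outside the values of $i_w$ with $[HG_{w,r}:H]=q_i$, and let $g:Y\to W/HG_{w,r}$ be the projection. By \eqref{eq:stab} and Lemmas \ref{lem:fields} and \ref{lem:continuity}, $g$ has multiplicity $q_i$ and profile $\pf_{f,y'}^{[q_i]}$ at $y'=y$ and at the points $y'$ near $y$ on each branch. In particular $g$ is residually purely inseparable at $y$, so $\chi(g(y))=\chi(y)$. Formula \eqref{eq:RH} for $g$ becomes
$$
(q_i-1)\,\chi(y)=\sum_t\ \sum_{1<j\le q_i}(\partial_t\delta_j+1).
$$
Subtracting the identities for consecutive $i$ gives the first formula. Subtracting the one for $i=m$ from \eqref{eq:RH} gives the second.
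\end{proof}

\begin{rmk}
Grouping equal radii gives the formulas as they are written in \cite{Boj}, except that the factor printed there as $\partial b-1$ should be $\partial b+1$. Indeed, along a general branch a break-point is proportional to $\rho^{-1}$.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{BB}
F.~Baldassarri and V.~Bojkovi\'c.
\newblock Metric uniformization of morphisms of Berkovich curves via $p$-adic differential equations.
\newblock arXiv:1901.07644.

\bibitem{Ber}
V.~G. Berkovich.
\newblock \'Etale cohomology for non-Archimedean analytic spaces.
\newblock {\em Publ. Math. IH\'ES}, 78:5--161, 1993.

\bibitem{Boj}
V.~Bojkovi\'c.
\newblock Canonical factorizations of morphisms of Berkovich curves.
\newblock arXiv:1911.00778.

\bibitem{BP}
V.~Bojkovi\'c and J.~Poineau.
\newblock Pushforwards of $p$-adic differential equations.
\newblock {\em Amer. J. Math.}, 142, 2020. arXiv:1703.04188.

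\bibitem{CTT}
A.~Cohen, M.~Temkin, and D.~Trushin.
\newblock Morphisms of Berkovich curves and the different function.
\newblock {\em Adv. Math.}, 303:800--858, 2016.

\bibitem{Del}
P.~Deligne.
\newblock Les corps locaux de caract\'eristique $p$, limites de corps locaux de caract\'eristique $0$.
\newblock In {\em Repr\'esentations des groupes r\'eductifs sur un corps local}, pages 119--157. Hermann, 1984.

\bibitem{GP}
C.~Greve and S.~Pauli.
\newblock Ramification polygons, splitting fields, and Galois groups of Eisenstein polynomials.
\newblock {\em Int. J. Number Theory}, 8:1401--1424, 2012.

\bibitem{Hel}
C.~Helou.
\newblock {\em Non Galois ramification theory of local fields}.
\newblock Algebra Berichte 64. Reinhard Fischer, 1990.

\bibitem{Ser}
J.-P. Serre.
\newblock {\em Local fields}.
\newblock Graduate Texts in Mathematics 67. Springer, 1979.

\bibitem{Tem}
M.~Temkin.
\newblock Metric uniformization of morphisms of Berkovich curves.
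\newblock {\em Adv. Math.}, 317:438--472, 2017.

\bibitem{Win}
J.-P. Wintenberger.
\newblock Le corps des normes de certaines extensions infinies de corps locaux; applications.
\newblock {\em Ann. Sci. \'Ecole Norm. Sup. (4)}, 16:59--89, 1983.

\end{thebibliography}

\end{document}
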